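\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\PP}{\mathcal P}
\newcommand{\vm}{|v_{\min}|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal Well Separation for Quantum Tunneling\\ in Strong Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a planar particle in a strong constant magnetic field and two deep, identical, radial wells of radius $a$, whose centers are a distance $|d|$ apart. We prove that the splitting of the two lowest eigenvalues is asymptotically at least twice the modulus of the hopping coefficient if $|d|\ge\frac{3\sqrt3}{2}a$, and asymptotically equal to it if $|d|\ge2\sqrt2\,a$. Both constants are optimal. Below the second, the splitting can be exponentially larger than the hopping coefficient. Below the first, there are smooth radial wells with disjoint supports whose splitting vanishes for infinitely many values of the coupling constant. The main step is a positivity theorem for the oscillatory integral that describes three consecutive hops.
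\end{abstract}

\section{Introduction}

A quantum particle placed in one of two identical deep wells tunnels to the other. The time this takes is the inverse of the gap between the two lowest eigenvalues. Without a magnetic field the gap is positive, and its exponential rate is an Agmon distance \cite{HS84,Si84}. We consider a field that grows with the depth of the wells. The double-well and single-well Hamiltonians on $L^2(\mathbb R^2)$ are
\[
H^\lambda=(P-\lambda Ax)^2+\lambda^2\big(v_0(x)+v_0(x-d)\big),\qquad h^\lambda=(P-\lambda Ax)^2+\lambda^2v_0(x),
\]
where $P=-i\nabla$, $Ax=\frac12(-x_2,x_1)$ and $\lambda\gg1$. Their eigenvalues, counted with multiplicity, are $E_0\le E_1\le\dots$ and $e_0\le e_1\le\dots$. We use the hypotheses of Fefferman, Shapiro and Weinstein \cite{FSW22}.

\begin{assumption}\label{ass}
(v1) $v_0\le0$ is bounded and radial, vanishes for $|x|>a$, and has essential infimum $v_{\min}<0$. (v2) For large $\lambda$, the normalized ground state $\varphi$ of $h^\lambda$ is radial (we take $\varphi>0$). (v3) $\liminf_{\lambda\to\infty}(e_1-e_0)>0$.
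\end{assumption}

Smooth wells satisfying (v1) with a unique, non-degenerate minimum at the origin satisfy (v2) and (v3) \cite{HK}. The \emph{magnetic hopping coefficient} is
\[
\rho^\lambda(d)=\lambda^2\int\varphi(x)\,v_0(x)\,e^{i\lambda x\cdot Ad}\,\varphi(x-d)\,dx .
\]
In \cite{FSW22} it is shown that for disjoint supports, $|d|>2a$, and large $\lambda$,
\begin{equation}\label{rho-lb}
|\rho^\lambda(d)|\ge\exp\Big(-\tfrac\lambda4\big(|d|^2+4\sqrt{\vm}\,|d|+\gamma_0\big)\Big),\qquad\gamma_0=\gamma_0(v_0).
\end{equation}
The main theorem there transfers this bound to the splitting by means of
\begin{equation}\label{formula}
E_1-E_0=2|\rho^\lambda(d)|\,(1+o(1)),
\end{equation}
which is proved for $|d|>4(\sqrt{\vm}+a)$.

For smooth wells with a non-degenerate minimum, Helffer and Kachmar \cite{HK} found the exponential rate of $\rho^\lambda(d)$. Helffer, Kachmar and Sundqvist \cite{HKS} showed that the splitting has this rate when $|d|>4a$, and asked whether the same holds for $2a<|d|<4a$. Morin \cite{Mor} obtained the leading term of $\rho^\lambda(d)$, and proved \eqref{formula} for $|d|>(2+\sqrt3)a\approx3.73a$. To our knowledge this is the weakest condition known so far. For \emph{non-radial} wells the splitting can vanish \cite{FSW25a,BFG}, and lower bounds are known outside exceptional sets of parameters \cite{FSW25b,FKSW}.

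\medskip
\noindent\emph{Question: For radial wells, are disjoint supports enough for \eqref{formula}, or at least for a lower bound on the splitting? If not, how much separation is needed?}
\medskip

Disjoint supports are not enough for either purpose, and there are two different thresholds. Put $\kappa_c=\frac{3\sqrt3}{2}\approx2.598$.

\begin{thm}[Bounds on the splitting]\label{thm1}
Let $v_0$ satisfy Assumption \ref{ass} and let $|d|\ge\kappa_c\,a$. There are $c,\lambda_\star>0$ such that for all $\lambda\ge\lambda_\star$
\[
1-e^{-c\lambda}\ \le\ \frac{E_1-E_0}{2|\rho^\lambda(d)|}\ \le\ 1+e^{-c\lambda}\Big(1+e^{\lambda(8a^2-|d|^2)/8}\Big).
\]
In particular, the splitting obeys the lower bound \eqref{rho-lb}. If $|d|\ge2\sqrt2\,a$, then \eqref{formula} holds with an exponentially small relative error.
\end{thm}

\begin{thm}[The constant $2\sqrt2$ is optimal]\label{thm2}
Let $\kappa_c<|d|/a<2\sqrt2$, and define $p\in(\sqrt2,\sqrt3)$ by $|d|/a=p^3/(p^2-1)$. For every $\varepsilon>0$ there is $\nu_0>0$ with the following property. If $v_0$ satisfies Assumption \ref{ass}, $a$ is the exact radius of its essential support, and $\vm\le\nu_0a^2$, then
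\[
\liminf_{\lambda\to\infty}\frac1\lambda\log\frac{E_1-E_0}{2|\rho^\lambda(d)|}\ \ge\ \frac{a^2}2\Big(\frac{p^2-2}{(p^2-1)^2}-\varepsilon\Big).
\]
\end{thm}

\begin{thm}[The constant $\kappa_c$ is optimal]\label{thm3}
There is $\kappa_0\in(2,\kappa_c)$ such that the following holds whenever $\kappa_0<|d|/a<\kappa_c$. There is a radial $v_0\in C_c^\infty(\mathbb R^2)$, negative for $|x|<a$, zero elsewhere, and with a unique, non-degenerate minimum at the origin, such that $E_1=E_0$ for a sequence $\lambda_n\to\infty$.
\end{thm}

Assumption \ref{ass} allows the support to be smaller than the disc of radius $a$. So for given $|d|>2a$, a positive lower bound holds for all admissible wells \emph{if and only if} $|d|\ge\kappa_ca$, and \eqref{formula} holds for all of them \emph{if and only if} $|d|\ge2\sqrt2a$. The question of \cite{HKS} has a positive answer for $|d|\ge2\sqrt2a$ and a negative answer in general.

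\begin{rem}
In the examples of \cite{FSW25a,BFG}, the hopping coefficient itself oscillates. Here it never vanishes. It is overtaken by a process in which the particle is reflected once at the edge of each well, and so crosses the gap three times. That process is governed by a saddle point which leaves the real axis at $|d|=\kappa_ca$. The last step, in which two conjugate contributions produce a cosine and hence level crossings, is as in \cite{HS87,BFG}.
\end{rem}

\begin{rem}
The thresholds are optimal for the whole class of wells. We do not find the threshold of each individual well, nor the exact exponential rate of the splitting when \eqref{formula} fails.
\end{rem}

\subsection{Outline of the paper}
Section \ref{s2} describes the Landau resolvent, and Section \ref{s3} sets up the two-well problem. In Section \ref{s4} we prove Theorem \ref{thm1}, given the positivity of the three-hop term. That positivity and Theorem \ref{thm2} are proved in Section \ref{s5}, and Theorem \ref{thm3} in Section \ref{s6}. Two technical lemmas are proved in the appendices.

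\subsection{Notation and conventions}
\begin{enumerate}
\item The dilation $x=ax'$ replaces $(\lambda,v_0,d)$ by $(\lambda a^2,a^{-2}v_0(a\,\cdot),d/a)$. So we take $a=1$, identify $\mathbb R^2$ with $\mathbb C$, and take $d=\kappa>2$ real. $B$ is the unit disc.
\item $\Lambda=\lambda/2$, $\nu=\vm$, $W=-\lambda^2v_0\ge0$, $H_0=(P-\lambda Ax)^2$ and $L=-i\partial_\theta$. $\Pi$ is the projection onto radial functions. Inner products are linear in the second argument.
\item $\lambda$ is always large. The constants $c,C>0$ do not depend on $\lambda$ and may change from line to line.
\end{enumerate}

\section{The Landau resolvent}\label{s2}

Testing $h^\lambda$ on magnetic translates of $e^{-\Lambda|z|^2/2}$ centered at Lebesgue points of $v_0$ shows that $e_0/\lambda^2\to-\nu$. We only consider energies with $|E-e_0|\le1$. Put $\alpha=\frac12-\frac E{2\lambda}$, so that $\alpha/\Lambda\to\nu$. Integrating Mehler's formula over the time $\tau$, with $s=(e^{2\lambda\tau}-1)^{-1}$, gives the kernel of $G=(H_0-E)^{-1}$:
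\begin{equation}\label{green}
G(z,w)=\frac1{4\pi}e^{\Lambda(z\bar w-|z|^2/2-|w|^2/2)}\,\Psi(|z-w|^2),\qquad
\Psi(Y)=\int_0^\infty\frac{s^{\alpha-1}}{(1+s)^{\alpha}}e^{-\Lambda sY}ds .
\end{equation}
Here $\Psi(Y)=\Gamma(\alpha)U(\alpha,1,\Lambda Y)$, with $U$ the Tricomi function that also appears in \cite{FSW22}. It is holomorphic off $(-\infty,0]$.

\begin{lem}\label{psi}
\begin{enumerate}
\item[(i)] For $\Re X,\Re Y>0$,
\[
\Psi(XY)=\iint_{(0,\infty)^2}e^{-\Lambda(tX+t'Y)}d\omega,\qquad d\omega=\frac{\Lambda^\alpha}{\Gamma(\alpha)}(tt')^{\alpha-1}e^{-\Lambda tt'}dt\,dt'.
\]
In particular $|\Psi(XY)|\le\Psi(\Re X\Re Y)$.
\item[(ii)] On compact subsets of $(0,\infty)$ we have $e^{-C\lambda}\le\Psi\le e^{-c\lambda}$ and $|\partial_\alpha\log\Psi|\le C$.
\item[(iii)] For fixed $Y>\kappa^2/4$ we have $\Psi(Y)^2\le e^{-c\lambda}\Psi(\kappa^2)$.
\item[(iv)] $\Psi$ has no zeros in $\Re Y>0$. Given a compact subset of this half-plane and $\varepsilon>0$, we have $|\log\Psi|\le\varepsilon\Lambda$ on it if $\nu$ is small enough.
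\end{enumerate}
\end{lem}

The proof is in Appendix \ref{appA}. The radial solution of $(H_0-E)f=0$ with $f(0)=1$ is
\[
f_0(r)=e^{-\Lambda r^2/2}M(\Lambda r^2),\qquad M(x)=\sum_{n\ge0}\frac{(\alpha)_nx^n}{n!^2}.
\]
Termwise comparison gives $0\le\partial_\alpha M\le xM'/\alpha\le xM$, so $|\partial_\alpha\log f_0|\le\Lambda$ on $B$. If $u$ solves $(H_0-E)u=0$ in a disc centered at $0$, then $\Pi u=u(0)f_0$ there. We call this the mean value property.

\section{Magnetic inversion and outline of the proof of Theorem \ref{thm1}}\label{s3}

\subsection{Magnetic inversion}
The operator $(\I f)(z)=e^{i\Lambda\kappa\Im z}f(\kappa-z)$ is parity followed by a magnetic translation. It is a unitary involution that commutes with $H_0$ and $H^\lambda$, and $\rho^\lambda(d)=-\ip{W\varphi}{\I\varphi}$. Let $E_\pm$ be the bottom of the spectrum of $H^\lambda$ on the subspace $\I=\pm1$.

One hop is described by the self-adjoint operator $\G=1_BG\I1_B$ on $L^2(B)$. Its kernel is
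\begin{equation}\label{hop}
\G(z,w)=\frac1{4\pi}e^{\Lambda(\kappa z+\kappa\bar w-z\bar w-(\kappa^2+|z|^2+|w|^2)/2)}\,\Psi\big((\kappa-z-w)(\kappa-\bar z-\bar w)\big).
\end{equation}
Put $\psi=\G(\cdot,0)$ and $g=\psi(0)=\frac1{4\pi}e^{-\Lambda\kappa^2/2}\Psi(\kappa^2)\ge e^{-C\lambda}$. By the mean value property,
\begin{equation}\label{mv}
\Pi\psi=gf_0,\qquad \G f=\ip{f_0}{f}\,\psi\quad\text{for radial }f\in L^2(B).
\end{equation}
Moreover, in $L^2(B)$,
\begin{equation}\label{small}
g\|f_0\|\le\|\psi\|,\qquad\|f_0\|\,\|\psi\|\le e^{-c\lambda}.
\end{equation}
The first inequality follows from \eqref{mv}. For the second, $f_0(r)G(\kappa/2,0)$ is the mean of $G(\kappa/2,w)$ over $|w|=r$, which is at most $1$ for $r\le1$. On the other hand $|\psi|\le G(\kappa-1,0)\le e^{-c\lambda}G(\kappa/2,0)$.

\subsection{Strategy for the proof of Theorem \ref{thm1}}
\begin{enumerate}
\item[] Step 1: We expand $E_--E_+$ into terms with $1,3,5,\dots$ hops. Terms with an even number of hops shift both levels equally, so they drop out.
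\item[] Step 2: We bound these terms by complex rotations, which commute with scattering by a radial well. Five or more hops are negligible for $\kappa\ge\kappa_c$, and three hops for $\kappa\ge2\sqrt2$.
\item[] Step 3: For $\kappa\ge\kappa_c$ we show that the three-hop term cannot cancel the one-hop term.
\end{enumerate}

\section{Proof of Theorem \ref{thm1}}\label{s4}

\subsection{Step 1: Expansion in the number of hops}
Let $K=W^{1/2}GW^{1/2}$ and $\K=W^{1/2}\G W^{1/2}$, acting on $L^2(B)$. By the Birman--Schwinger principle, the number of eigenvalues of $H^\lambda$ below $E$ on $\I=\pm1$ equals the number of eigenvalues of $K\pm\K$ above $1$.

At $E=e_0$ the top eigenvalue of $K$ is $1$. Its eigenvector is $N^{-1/2}W^{1/2}\varphi$ and its $E$-derivative is $N^{-1}$, where $N=\ip{\varphi}{W\varphi}\in[|e_0|,\|W\|]$. By (v3), $H_0-(1+c\lambda^{-2})W$ has at most one eigenvalue $\le e_0$. Hence the rest of the spectrum of $K$ lies below $1-c\lambda^{-2}$. The $E$-derivatives of $K$ are bounded, and $\|\K\|+\|\partial_E\K\|\le e^{-c\lambda}$ by \eqref{hop} and Lemma \ref{psi}(ii).

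Perturbation theory now gives the following, for $E$ in a suitable exponentially small interval around $e_0$. The top eigenvalue $k$ of $K$ is simple, with a radial unit eigenvector $\chi$. The top eigenvalues $\mu_\pm$ of $K\pm\K$ satisfy
\begin{equation}\label{mu}
\partial_E\mu_\pm=N^{-1}\big(1+O(e^{-c\lambda})\big)
\end{equation}
and cross $1$ in this interval. All other eigenvalues of the three operators stay below $1-c\lambda^{-2}$. Consequently $\mu_\pm(E_\pm)=1$ and $\{E_+,E_-\}=\{E_0,E_1\}$.

\emph{From now on all objects are evaluated at $E=E_+$, unless stated otherwise.} Let $Q=1-|\chi\rangle\langle\chi|$, let $R$ be the inverse of $1-K$ on $\operatorname{Ran}Q$, extended by zero, and put
\[
T=W^{1/2}RW^{1/2},\qquad\T_n=\ip{\psi}{T(\G T)^{n-2}\psi}.
\]
The operator $T$ commutes with rotations, and $\|T\|\le C\lambda^4$.

\begin{prop}\label{red}
For every $\kappa>2$,
\[
E_--E_+=2|\rho^\lambda(d)|\,\big(1+O(e^{-c\lambda})\big)\Big(1+\frac{\T_3+\T_5+\T_7+\cdots}{g}\Big).
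\]
\end{prop}

\begin{proof}
Let $\gamma=\ip{W^{1/2}f_0}{\chi}$. By \eqref{mv}, $\K\chi=\gamma W^{1/2}\psi$ and $\ip{\chi}{\K\chi}=\gamma^2g$. Taking the Schur complement, $\mu_\pm$ is a zero of
\[
D_\pm(\mu)=\mu-k\mp\gamma^2g-\ip{Q\K\chi}{(\mu-Q(K\pm\K)Q)^{-1}Q\K\chi}.
\]
Between $\mu_-$ and $\mu_+=1$ we have $D_\pm'=1+O(e^{-c\lambda})$. Since $D_+(1)=0$, the Neumann series gives
\[
D_-(1)=D_-(1)-D_+(1)=2\gamma^2(g+\T_3+\T_5+\cdots).
\]
By \eqref{mu}, $E_--E_+=ND_-(1)(1+O(e^{-c\lambda}))$.

At $E=e_0$ we have $\varphi=GW\varphi$, so $\rho^\lambda(d)=-N\gamma^2g$ and $\gamma>0$. It remains to show that $g$ and $\gamma$ change by factors $1+O(e^{-c\lambda})$ between $e_0$ and $E_+$. For $g$ this is Lemma \ref{psi}(ii). For $\gamma$, evaluate all right-hand sides below at $e_0$. The equation $D_+(\mu_+)=0$ at $E=e_0$, together with \eqref{mu}, gives $|E_+-e_0|\le\lambda^C\gamma^2(g+\|\psi\|^2)$. Both $\gamma$ and $|\partial_E\gamma|$ are at most $\lambda^C\|f_0\|$. Hence
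\[
|\gamma(E_+)-\gamma(e_0)|\le\lambda^C\gamma\,\|f_0\|^2(g+\|\psi\|^2)\le e^{-c\lambda}\gamma
\]
by \eqref{small}.
\end{proof}

\subsection{Step 2: Complex rotations}
For $u>0$, the operator $u^L$ multiplies the $m$th angular mode by $u^m$. The kernel of $u^L\G u'^L$ is obtained from \eqref{hop} by substituting $(uz,\bar z/u,w/u',u'\bar w)$ for $(z,\bar z,w,\bar w)$. The same applies to $u^L\psi$.

\begin{lem}\label{rot}
If $u+u'\le\kappa$, $u+1/u'<\kappa$ and $u'+1/u<\kappa$, then on $B\times B$
\[
|(u^L\G u'^L)(z,w)|\le e^{\Lambda(\kappa(u+u')-uu'-1-\kappa^2/2)} .
\]
If $1\le u<\kappa$, then $|u^{-L}\psi|\le e^{\Lambda(\kappa/u-1/2-\kappa^2/2)}\,\Psi\big((\kappa-u)(\kappa-1/u)\big)$ on $B$.
\end{lem}

\begin{proof}
The factors $\Psi$ are bounded by Lemma \ref{psi}(i),(ii). Write $uz=pe^{i\theta}$ and $u'\bar w=p'e^{i\theta'}$. From $|\sin\frac{\theta+\theta'}2|\le|\sin\frac\theta2|+|\sin\frac{\theta'}2|$ and Cauchy--Schwarz,
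\[
pp'\big(1-\cos(\theta+\theta')\big)\le(p+p')\big(p(1-\cos\theta)+p'(1-\cos\theta')\big).
\]
Since $p+p'\le\kappa$, the real part of the exponent is largest at $\theta=\theta'=0$. There it increases with $|z|,|w|\le1$, because $u(\kappa-u')>1$ and $u'(\kappa-u)>1$. The bound for $\psi$ follows because $\kappa r/u-r^2/2$ increases on $[0,1]$.
\end{proof}

\begin{prop}\label{upper}
If $\kappa\ge2.597$, then
\[
|\T_3|\le e^{-c\lambda}e^{\Lambda(2-\kappa^2/4)}g,\qquad|\T_5|+|\T_7|+\cdots\le e^{-c\lambda}g .
\]
\end{prop}

\begin{proof}
Since $T$ commutes with $L$, expanding in angular modes gives
\begin{equation}\label{conj}
\T_3=\ip{Tu^{-L}\psi}{(u^L\G u^L)\,Tu^{-L}\psi}.
\end{equation}
Take $u=\kappa/2$. Then $(\kappa-u)(\kappa-1/u)>\kappa^2/4$, and Lemmas \ref{rot} and \ref{psi}(iii) give the first bound.

Put $\Xi=T\G T\psi$, so that $\T_n=\ip{\Xi}{\G(T\G)^{n-5}\Xi}$ for $n\ge5$. Take $u=\frac43$ and $u'\in\{1,\frac65\}$. Again $(\kappa-u)(\kappa-1/u)>\kappa^2/4$. Writing $u'^L\Xi=T(u'^L\G u^L)Tu^{-L}\psi$, we obtain
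\[
\|u'^L\Xi\|^2\le e^{-c\lambda}\Psi(\kappa^2)\exp\Big[2\Lambda\Big(\big(\tfrac{25}{12}+u'\big)\kappa-\tfrac43u'-\tfrac32-\kappa^2\Big)\Big].
\]
For $\T_5$ take $u'=\frac65$, and bound the middle factor $u'^{-L}\G u'^{-L}$ by Lemma \ref{rot}. For $n\ge7$ take $u'=1$, use $\|\G\|\le Ce^{-\Lambda(\kappa-2)^2/2}$, and sum the geometric series. This gives
\[
\frac{|\T_5|}g\le e^{-c\lambda}e^{\Lambda(\frac{247}{30}\kappa-\frac{1421}{180}-2\kappa^2)},\qquad
\frac{|\T_7|+|\T_9|+\cdots}g\le e^{-c\lambda}e^{\Lambda(\frac{73}6\kappa-\frac{35}3-3\kappa^2)} .
\]
Both quadratics decrease for $\kappa\ge2.597$. At $2.597$ they are less than $-0.001$ and $-0.3$ respectively.
\end{proof}

\subsection{Step 3: The sign of the three-hop term}
\begin{prop}\label{pos}
If $\kappa\ge\kappa_c$, then $\T_3\ge-e^{-c\lambda}g$.
\end{prop}

This is proved in the next section. Since $\kappa_c>2.597$, Propositions \ref{red}, \ref{upper} and \ref{pos} show that $E_0=E_+$ and $E_1=E_-$, and they give both inequalities of Theorem \ref{thm1}. \qed

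\section{The three-hop term}\label{s5}

For $\kappa<2\sqrt2$, the bound on $\T_3$ obtained by taking absolute values is too large. Instead we expand $T$ in its Born series and show that each term is an average of matching polynomials evaluated to the right of their zeros.

\subsection{Real-rooted Laurent series}
Consider Laurent polynomials with non-negative coefficients whose zeros in $\mathbb C\setminus\{0\}$ are all negative. Let $\PP$ be the set of their locally uniform limits on $\mathbb C\setminus\{0\}$. It contains
\[
e^{xu+y/u}=:\sum_{m\in\mathbb Z}P_m(x,y)u^m\qquad(x,y\ge0),
\]
and it is closed under products, positive dilations and $u\mapsto1/u$. The \emph{mean} of a nonzero $S\in\PP$ is $S'(1)/S(1)$. Means add under products, and $e^{xu+y/u}$ has mean $x-y$. We use two classical theorems on real-rooted polynomials, both of which pass to limits.
\begin{enumerate}
\item[(M)] (Malo \cite{Ma}) If $\sum\sigma_mu^m$ and $\sum\sigma'_mu^m$ belong to $\PP$, then so does $\sum\sigma_m\sigma'_mu^m$.
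\item[(D)] (Darroch \cite{Da}) If $\sum\sigma_mu^m\in\PP$ has mean $\bar m$, then $\sigma_{m+1}\le\sigma_m$ for $m>\bar m$, and $\sigma_{m-1}\le\sigma_m$ for $m<\bar m$.
\end{enumerate}
For $S_1,S_2\in\PP$ and $A_1,A_2>0$, write $\oint$ for the average over a circle centered at $0$, and set
\[
F_i(A)=\oint S_i(\xi)e^{\Lambda A\xi},\qquad Z(J)=\oint\!\!\oint S_1(\xi_1)S_2(\xi_2)\,e^{\Lambda(A_1\xi_1+A_2\xi_2-J\xi_1\xi_2)} .
\]
The next lemma uses the monomer--dimer recursion of Heilmann and Lieb \cite{HL}. Its hypothesis is a barrier condition of the kind used in \cite{MSS}.

\begin{lem}\label{match}
Let $F_1,F_2\not\equiv0$ and $J\ge0$. Suppose that $p_1,p_2>0$ satisfy $A_1>Jp_2$, $A_2>Jp_1$ and
\[
(\log F_1)'(A_1-Jp_2)\le\Lambda p_1,\qquad(\log F_2)'(A_2-Jp_1)\le\Lambda p_2 .
\]
Then $Z(J)>0$ and $Z'(J)\ge-\Lambda p_1p_2Z(J)$.
\end{lem}

\begin{proof}
We have $Z(J)=\sum_n\frac{(-J/\Lambda)^n}{n!}F_1^{(n)}(A_1)F_2^{(n)}(A_2)$. First suppose that $F_l(A)=\prod_{i\in V_l}(A+a_i)$ with all $a_i\ge0$, and put $h_i=A_l+a_i$ for $i\in V_l$. For $V\subset V_1\sqcup V_2$, let $Z_V$ be the sum over all matchings between $V\cap V_1$ and $V\cap V_2$, where each edge has weight $-J/\Lambda$ and each unmatched vertex $i\in V$ has weight $h_i$. Then $Z=Z_{V_1\sqcup V_2}$.

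We claim that $Z_V>0$, that $Z_V/Z_{V-i}\ge h_i-Jp_2$ for $i\in V\cap V_1$, and that $Z_V/Z_{V-j}\ge h_j-Jp_1$ for $j\in V\cap V_2$. This follows by induction on $|V|$, since
\[
\frac{Z_V}{Z_{V-i}}=h_i-\frac J\Lambda\sum_{j\in V\cap V_2}\frac{Z_{V-i-j}}{Z_{V-i}}\ge h_i-\frac J\Lambda\sum_{j\in V_2}\frac1{h_j-Jp_1}\ge h_i-Jp_2>0,
\]
and symmetrically for $j$. Hence, with $V=V_1\sqcup V_2$,
\begin{equation}\label{two}
Z\ge F_1(A_1-Jp_2)F_2(A_2),\qquad -Z'=\frac1\Lambda\sum_{i,j}Z_{V-i-j}\le\Lambda p_1p_2Z .
\end{equation}

In general $F_l$ is the coefficientwise product of $S_l(1/A)$ and $e^{\Lambda A}$. By (M) it is a locally uniform limit of positive multiples of such polynomials. These satisfy $F^{(n)}\le F\,(F'/F)^n$ on $(0,\infty)$, so $Z$ and $Z'$ converge as well. The approximants satisfy the hypothesis with $p_l+\delta$ and $A_l+J\delta$ in place of $p_l$ and $A_l$. Passing to the limit and then letting $\delta\to0$ gives \eqref{two}.
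\end{proof}

\subsection{Proof of Proposition \ref{pos}}
\emph{The Born series.} Let $n=\lceil\lambda^4\rceil$ and $T_n=\sum_{l<n}(WG)^lW$. Since $\|K\|\le1+e^{-c\lambda}$, we have $\|T_n\|\le\lambda^C$. On non-radial modes $0\le K\le1-c\lambda^{-2}$, so $\|(T-T_n)(1-\Pi)\|\le e^{-c\lambda^2}$. The radial mode is negligible. Indeed, for rotation-invariant operators $S,S'$, \eqref{mv} and \eqref{small} give
\[
|\ip{S\psi}{\G\,\Pi S'\psi}|=g\,|\ip{f_0}{S'f_0}\ip{S\psi}{\psi}|\le\|S\|\,\|S'\|\,e^{-c\lambda}g .
\]

Next insert Lemma \ref{psi}(i) into \eqref{hop}, and let $\G'$ be the part of $\G$ with $\max(t,t')\ge\lambda^{-1/2}$. The omitted square has $\omega$-measure at most $e^{C\lambda}\lambda^{-\alpha}$, so $\|\G-\G'\|\le e^{-c\lambda\log\lambda}$. Altogether,
\begin{equation}\label{born}
\T_3=\sum_{l,l'<n}\ip{(WG)^lW\psi}{\G'(WG)^{l'}W\psi}+O(e^{-c\lambda}g).
\end{equation}
We show that every term of this sum is non-negative.

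\emph{Structure of the terms.} Use the $s$-integral \eqref{green} for $\psi$ and for each $G$, and pass to polar coordinates. All the resulting integrals converge absolutely. On the circle $z=re^{i\theta}$, the function $(WG)^lW\psi$ is an integral of $\sum_m\sigma_me^{im\theta}$ against a positive measure in $s_0,\dots,s_l>0$ and $r_0,\dots,r_{l-1}\le1$. Here $r_l=r$ and
\[
\sigma_m=P_m\big(\Lambda(1+s_0)\kappa r_0,\ \Lambda s_0\kappa r_0\big)\prod_{i=1}^lP_m\big(\Lambda(1+s_i)r_{i-1}r_i,\ \Lambda s_ir_{i-1}r_i\big).
\]
Put $\xi_1=z$ and $\xi_2=\bar w$ in \eqref{hop}. Each term of \eqref{born} becomes an integral of $Z(1)$ against a positive measure, with
\[
A_1=\kappa+t,\qquad A_2=\kappa+t',\qquad S_1(\xi)=e^{\Lambda t'r^2/\xi}\sum_m\sigma_m(r/\xi)^m .
\]
The function $S_2$ has the same form, with its own parameters and with $t$ in place of $t'$. By (M), $S_1,S_2\in\PP$.

\emph{The barrier bound.} We claim that for $p\ge1$,
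\begin{equation}\label{barrier}
Ap>\frac{\max(\kappa,p)+t'}p+\frac2\Lambda\quad\Longrightarrow\quad(\log F_1)'(A)\le\Lambda p .
\end{equation}
Let $m_*=\Lambda\max(\kappa/p,1)$. Since $r/p\le1$, the first factor of $\sigma_m$, multiplied by $(r/p)^m$, has mean at most $\Lambda\kappa/p$. Each other factor has mean at most $\Lambda$. By (D), the positive sequence $\sigma_m(r/p)^m$ is non-increasing for $m>m_*$. For $p'>p$, the sequence $\sigma_m(r/p')^m$ is then strictly decreasing for $m>m_*$, so by (D) its mean is at most $m_*+2$. Letting $p'\downarrow p$, we find that $u\mapsto S_1(p/u)e^{\Lambda Ap/u}$ has mean at most
\[
m_*+2+\Lambda t'/p-\Lambda Ap<0 .
\]
Its coefficients of $u^0$ and $u^1$ are $F_1(A)$ and $F_1'(A)/(\Lambda p)$. Thus (D) proves \eqref{barrier}.

\emph{Choice of the barrier.} By Lemma \ref{match} and \eqref{barrier}, $Z(1)>0$ if there are $p_1,p_2\ge1$ with
\[
p_1(A_1-p_2)>\frac{A_2+(p_1-\kappa)_+}{p_1}+\frac2\Lambda,\qquad
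p_2(A_2-p_1)>\frac{A_1+(p_2-\kappa)_+}{p_2}+\frac2\Lambda .
\]
By symmetry assume $A_1\le A_2$. If $A_2\le\frac94A_1$, take $p_1=\sqrt{3A_2/A_1}$ and $p_2=\sqrt{3A_1/A_2}$, which lie in $[1,\kappa_c]$. Both conditions then read
\[
\tfrac2{\sqrt3}\big(\sqrt{A_1A_2}-\kappa_c\big)>2/\Lambda .
\]
This holds because $\kappa\ge\kappa_c$ and $\max(t,t')\ge\lambda^{-1/2}$. If $A_2>\frac94A_1$, take $p_1=A_2/2$ and $p_2=1$. The first condition holds because $\frac98\kappa(\kappa-1)>4$, and the second because $A_2/2-A_1>\kappa/8$. \qed

\subsection{Proof of Theorem \ref{thm2}}
In this proof, constants multiplying $\varepsilon$ depend only on $\kappa$. By positivity, we may keep only the term $l=l'=0$ of \eqref{born}. Within it we keep only the region where both radii lie in $[1-\varepsilon,1]$, and where $t$, $t'$ and both variables $s_0$ are at most $\varepsilon$. There
\[
F_1(A)=I_0\Big(2\Lambda r\sqrt{(A+s_0\kappa)\big((1+s_0)\kappa+t'\big)}\Big),
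\]
and similarly for $F_2$, where $I_0$ is the modified Bessel function. Since $I_0'\le I_0$, we have $(\log F_i)'(A)\le\Lambda\sqrt{(\kappa+C\varepsilon)/A}$. Also $\log Z(0)\ge\Lambda(4\kappa-C\varepsilon)$.

For $J\in[0,1]$ let $p(J)$ be the smallest positive root of $p^2(\kappa-Jp)=\kappa$. It is simple because $\kappa>\kappa_c$, and $p(0)=1$, $p(1)=p$. So Lemma \ref{match} applies with $p_1=p_2=p(J)+C\varepsilon$. The derivative of $2\kappa(p(J)+1/p(J))-Jp(J)^2$ is $-p(J)^2$. Integrating the bound on $Z'/Z$ therefore gives
\[
\log Z(1)\ge\Lambda\big(2\kappa(p+1/p)-p^2-C\varepsilon\big).
\]

It remains to bound the measure of the region from below, for small $\nu$.
\begin{itemize}
\item The Gaussian factors contribute at least $e^{-\Lambda(3\kappa^2/2+2)}$.
\item Each radial integral is at least $c$, because $1$ is the exact radius of the support.
\item Each $s_0$-integral is at least $e^{-\varepsilon\Lambda}$, as one sees by restricting it to $[\nu,2\nu]$.
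\item The measure $e^{-\Lambda\kappa(t+t')}d\omega$ has total mass $\Psi(\kappa^2)\ge e^{-\varepsilon\Lambda/2}$. Its mass on $t+t'>\varepsilon$ is at most $e^{-\varepsilon\Lambda}\Psi((\kappa-1)^2)\le e^{-\varepsilon\Lambda}$. The square omitted from $\G'$ is negligible.
\end{itemize}
Since $g\le e^{-\Lambda\kappa^2/2}$ and $\kappa=p^3/(p^2-1)$, we conclude that for small $\varepsilon$
\[
\frac1\Lambda\log\frac{\T_3}g\ \ge\ 2\kappa\Big(p+\frac1p\Big)-p^2-2-\kappa^2-C\varepsilon\ =\ \frac{p^2-2}{(p^2-1)^2}-C\varepsilon .
\]
Propositions \ref{red} and \ref{upper} complete the proof. \qed

\section{Level crossings: proof of Theorem \ref{thm3}}\label{s6}

We first treat wells that vanish to finite order at the edge.

\begin{prop}\label{osc}
There is $\kappa_0\in[2.597,\kappa_c)$ such that for each $\kappa\in(\kappa_0,\kappa_c)$ there is $\nu_0>0$ with the following property. Let $v_0$ satisfy Assumption \ref{ass} with $\nu\le\nu_0$. Suppose that $v_0(r)\sim-w_0(1-r)^j$ as $r\uparrow1$, for some $w_0>0$ and some integer $j\ge1$. Then $E_--E_+$ takes both signs for arbitrarily large $\lambda$.
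\end{prop}

\subsection{Reduction to the unit circle}
Let $\Phi_m(r)e^{im\theta}$ be the regular solution of $(H_0-E)f=0$ with $\Phi_m(1)=1$. Since $E<0$, $\Phi_m$ is increasing, so $0\le\Phi_m\le1$ on $B$. Put
\[
\tau_m=\tfrac1{2\pi}\ip{\Phi_me^{im\theta}}{T\Phi_me^{im\theta}},\qquad|\tau_m|\le C\lambda^4 .
\]
The functions $\psi$, $\G(\cdot,w)$ and $\overline{\G(z,\cdot)}$ solve this equation in a neighborhood of $\overline B$. Expanding them in the $\Phi_me^{im\theta}$ gives
\[
\T_3=\ip{\tau\psi}{\G\,\tau\psi}_{L^2(S^1)} .
\]
Here $\tau$ is the Fourier multiplier $(\tau_m)$, and $\G$ now acts on the unit circle with the kernel \eqref{hop}. Set $\mu_0=\frac43$ and $\sigma_0=\log\frac87$, so that $\mu_0\sigma_0<0.1781$. The following lemma is proved in Appendix \ref{appB}.

\begin{lem}\label{symbol}
Let $\nu\le10^{-5}$. There are holomorphic functions $b=b_\lambda$ on $\Re\mu\ge\mu_0$, real on the real axis and bounded uniformly in $\lambda$, such that
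\[
|\Lambda^{j-1}\tau_m-b(m/\Lambda)|\le\lambda^Cm\,e^{-\sigma_0(m-\Lambda\mu_0)}\qquad(m\ge\Lambda\mu_0).
\]
As $\lambda\to\infty$ they converge locally uniformly to $b_\infty(\mu)=4w_0\,j!\,\big(2\sqrt{(\mu-1)^2+4\nu}\big)^{-j-1}$.
\end{lem}

Fourier inversion of $b(\mu)/\mu^2$ on the line $\Re\mu=\mu_0$ gives
\[
b(\mu)=\mu^2\int_0^\infty\beta(x)e^{-x(\mu-\mu_0)}dx\qquad(\Re\mu>\mu_0),
\]
with $\beta$ real and bounded uniformly in $\lambda$. Let $\hat b$ be the entire function obtained by restricting this integral to $x\le\Lambda\sigma_0$. For \emph{every} $m\in\mathbb Z$,
\begin{equation}\label{err}
|\Lambda^{j-1}\tau_m-\hat b(m/\Lambda)|\le\lambda^C(1+m^2)\,e^{-\sigma_0(m-\Lambda\mu_0)} .
\end{equation}
For $m\ge\Lambda\mu_0+1$ this follows from Lemma \ref{symbol}. For smaller $m$ each of the two terms obeys the bound.

Put $\hat\psi=\hat b(L/\Lambda)\psi$ and $\hat\T=\ip{\hat\psi}{\G\hat\psi}_{L^2(S^1)}$. We estimate $\Lambda^{2j-2}\T_3-\hat\T$ as in \eqref{conj}, with $u=\kappa/2$. By \eqref{err}, in at least one factor $u^{-L}\psi$ is replaced by $e^{\Lambda\mu_0\sigma_0}(1+L^2)(8u/7)^{-L}\psi$. The term $\kappa/u=2$ in Lemma \ref{rot} then becomes $\frac74+\mu_0\sigma_0$. Derivatives cost only powers of $\lambda$, by Cauchy's estimate on discs of radius $1/\lambda$. Hence, for $\kappa\ge2.597$,
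\begin{equation}\label{err2}
e^{\Lambda\kappa^2/2}\,|\Lambda^{2j-2}\T_3-\hat\T|\le\lambda^Ce^{\Lambda(7/4+\mu_0\sigma_0-\kappa^2/4)}\le e^{0.243\Lambda}.
\end{equation}

\subsection{Proof of Proposition \ref{osc}}
The restrictions of $\psi$ and $\hat\psi$ to $S^1$ extend holomorphically as
\begin{align*}
\psi(u)&=\tfrac1{4\pi}e^{\Lambda(\kappa u-(1+\kappa^2)/2)}\,\Psi\big((\kappa-u)(\kappa-1/u)\big),\\
\hat\psi(u)&=\int_0^{\Lambda\sigma_0}\beta(x)e^{\mu_0x}\,(\Lambda^{-2}L^2\psi)(e^{-x/\Lambda}u)\,dx,\qquad L=u\partial_u .
\end{align*}
With $\xi_l=Re^{i\theta_l}$ we therefore have
\[
\hat\T=\frac{e^{-\Lambda(1+\kappa^2/2)}}{4\pi}\iint\hat\psi(\xi_1^{-1})\,\hat\psi(\xi_2^{-1})\,e^{\Lambda(\kappa\xi_1+\kappa\xi_2-\xi_1\xi_2)}\,\Psi\big((\kappa-\xi_1-\xi_2^{-1})(\kappa-\xi_2-\xi_1^{-1})\big)\,d\theta_1d\theta_2 .
\]
This holds for $R=1$, and by Cauchy's theorem for $1\le R\le2$.

\emph{The saddle points.} Apart from the constant $-\frac32\kappa^2-2$ and the factors $\Psi$, the phase is
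\[
\phi(\xi_1,\xi_2)=\kappa(\xi_1+\xi_1^{-1}+\xi_2+\xi_2^{-1})-\xi_1\xi_2 .
\]
The point $(\zeta,\zeta)$ is critical when $\zeta^3-\kappa\zeta^2+\kappa=0$. At $\kappa=\kappa_c$ this cubic has the double root $\sqrt3$, and $\phi(\sqrt3,\sqrt3)=9$. For $\kappa<\kappa_c$ the double root splits into $\zeta$ and $\bar\zeta$, with $\Im\zeta>0$. Put $\phi_*=\phi(\zeta,\zeta)$. Since $d\phi_*/d\kappa=2(\zeta+\zeta^{-1})$ has positive imaginary part, $\Im\phi_*\ne0$.

Choose $R=|\zeta|$, and put $\theta_\pm=(\theta_1\pm\theta_2)/2$ and $q=\kappa(R+R^{-1})/(2R^2)$. On the torus of integration,
\[
\Re\phi=R^2+2R^2q^2\cos^2\theta_--2R^2(\cos\theta_+-q\cos\theta_-)^2 .
\]
Criticality of $(\zeta,\zeta)$ forces $q=\cos\arg\zeta<1$. So $\Re\phi$ attains its maximum exactly at $(\zeta,\zeta)$ and $(\bar\zeta,\bar\zeta)$, and both maxima are non-degenerate.

\emph{Away from the saddle points.} For real $y$, the function $\sigma\mapsto ye^{-\sigma}+\mu_0\sigma$ is convex or increasing. Its maximum on $[0,\sigma_0]$ is therefore at an endpoint, and
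\[
|\hat\psi(\xi_l^{-1})|\le\lambda^Ce^{\Lambda(\Re(\kappa/\xi_l)+\max(0,\eta_l)-(1+\kappa^2)/2)},\qquad\eta_l=\mu_0\sigma_0-\tfrac18\Re(\kappa/\xi_l).
\]
At $\kappa=\kappa_c$, put $y=2-\cos\theta_1-\cos\theta_2$. Using $2\sin\theta_1\sin\theta_2\le\sin^2\theta_1+\sin^2\theta_2$, we find
\[
\Re\phi=6\cos\theta_1+6\cos\theta_2-3\cos(\theta_1+\theta_2)\le9-\tfrac32y^2,\qquad\max(\eta_1,\eta_2,\eta_1+\eta_2)\le\tfrac3{16}y-0.009 .
\]
Now $\frac3{16}y-\frac32y^2\le\frac3{512}<0.006$. By continuity, for $\kappa$ near $\kappa_c$ we have on the whole torus
\[
\Re\phi+\max(\eta_1,\eta_2,\eta_1+\eta_2)\le\Re\phi_*-0.002 .
\]
So the complement of any fixed neighborhood of the two saddle points contributes $O(e^{\Lambda(\Re\phi_*-3\kappa^2/2-2-c)})$ to $\hat\T$, with $c$ independent of $v_0$.

\emph{Near the saddle points.} Fix $\kappa$ close to $\kappa_c$, then small complex neighborhoods of the saddle points, then a small $\varepsilon>0$. Finally choose $\nu_0\le10^{-5}$ so that Lemma \ref{psi}(iv) applies, with this $\varepsilon$, to all factors $\Psi$ on these neighborhoods. This is possible because their arguments are close to the positive axis.

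For $u$ near $1/\sqrt3$ we have
\[
\mu_\lambda(u):=\frac{L\psi(u)}{\Lambda\psi(u)}=\kappa u+O(\varepsilon),
\]
and $\kappa u$ is near $\frac32$. Since $\frac32(1-e^{-\sigma})\ge1.4\,\sigma$ on $[0,\sigma_0]$, it follows that $|\psi(e^{-x/\Lambda}u)/\psi(u)|\le e^{-1.35x}$ for $0\le x\le\Lambda\sigma_0$. For bounded $x$, this ratio equals $e^{-x\mu_\lambda(u)}+o(1)$. As $1.35>\mu_0$, dominated convergence gives, uniformly in $u$,
\[
\hat\psi(u)/\psi(u)=b(\mu_\lambda(u))+o(1)=b_\infty(\mu_\lambda(u))+o(1).
\]

Up to a constant factor, the integrand near $(\zeta,\zeta)$ is thus $a_\lambda e^{\Lambda(\phi_\lambda-3\kappa^2/2-2)}$. Here $\phi_\lambda=\phi+O(\varepsilon)$ is holomorphic, and $a_\lambda$ is holomorphic, bounded, and bounded away from zero. For small $\varepsilon$, $\phi_\lambda$ has a unique critical point near $(\zeta,\zeta)$, at distance $O(\varepsilon)$, and the real part of its Hessian in $(\theta_1,\theta_2)$ is negative definite. Translate the contour locally so that it passes through this point. The connecting pieces lie where $\Re\phi$ is strictly below its maximum, so they are negligible. Apply Laplace's method, and add the complex conjugate contribution of $(\bar\zeta,\bar\zeta)$. The result is
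\[
e^{\Lambda\kappa^2/2}\,\hat\T=e^{\Lambda(\Re\phi_*-\kappa^2-2+O(\varepsilon))}\big(\cos\vartheta(\lambda)+o(1)\big),\qquad\vartheta(\lambda)=\Lambda\big(\Im\phi_*+O(\varepsilon)\big).
\]
The phase $\vartheta$ is $\Lambda$ times the imaginary part of the critical value, plus the bounded argument of the leading amplitude. It is continuous in $\lambda$ because $E_+$ is, and it is unbounded if $\varepsilon\ll|\Im\phi_*|$.

As $\kappa\to\kappa_c$, we have $\Re\phi_*-\kappa^2-2\to\frac14>0.243$. Choose $\lambda\to\infty$ with $\cos\vartheta(\lambda)=\pm1$. By \eqref{err2}, $\T_3/g\to\pm\infty$ along these sequences. Propositions \ref{red} and \ref{upper} complete the proof. \qed

\subsection{Passage to a smooth well}
Let $v^\circ\le0$ be smooth, radial, compactly supported and negative on $\overline B$, with a unique, non-degenerate minimum $-\nu_0$ at the origin. By \cite[Theorem 1.1 and Proposition 2.1]{HK}, its ground state is radial and exponentially small away from the origin, and its spectral gap is at least $c\lambda$.

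Let $v$ be radial, with $v^\circ\le v\le0$ and $v=v^\circ$ for $r\le\frac12$. Then $v$ satisfies (v2) and (v3). Indeed, by min--max its second eigenvalue and its non-radial spectrum lie above $e_1[v^\circ]$, while the ground state of $v^\circ$ is a trial state with energy $e_0[v^\circ]+o(1)$.

Choose $\varsigma:\mathbb R\to[0,1]$ that vanishes for $x\le0$, is smooth and positive for $x>0$, equals $x$ for small $x>0$, and equals $1$ for $x\ge1$. Put
\[
v^{(0)}=v^\circ,\qquad v^{(n+1)}(r)=v^{(n)}(r)\,\varsigma\big((1-r)/\delta_n\big),\qquad\delta_n\le2^{-n-1}.
\]
For $n\ge1$, the well $v^{(n)}$ satisfies the hypotheses of Proposition \ref{osc} with $j=n$, and $\|v^{(n+1)}-v^{(n)}\|_{C^{n-1}}\to0$ as $\delta_n\to0$.

Given $v^{(n)}$, pick $\lambda_n',\lambda_n''>n$ at which $E_--E_+$ has opposite signs. A perturbation $\delta v$ of the well moves $E_\pm$ by at most $\lambda^2\|\delta v\|_\infty$. We may therefore choose the $\delta_n$ successively so small that $v^{(n)}$ converges in every $C^k$ and all these signs persist in the limit. The limit $v_0$ has the properties listed in Theorem \ref{thm3}. By continuity in $\lambda$, $E_-=E_+$ at some $\lambda_n$ between $\lambda_n'$ and $\lambda_n''$. For large $n$ this means $E_1=E_0$. \qed

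\appendix
\section{Proof of Lemma \ref{psi}}\label{appA}

(i) For $X,Y>0$, integrate in $t'$ and substitute $t=sY$. Then continue analytically.

(ii) Splitting the integral \eqref{green} at $s=1$ gives $\Psi(Y)\le2^{1-\alpha}+e^{-\Lambda Y}/(\Lambda Y)$. Restricting it to $[\nu,2\nu]$ gives
\begin{equation}\label{psilow}
\Psi(Y)\ge\tfrac12\exp\big(-\alpha\log(1+1/\nu)-2\Lambda\nu Y\big).
\end{equation}
The function $\log\Psi$ is convex in $\alpha$, and it is $O(\lambda)$ for $\alpha/\Lambda\in[\nu/2,2\nu]$. This bounds its derivative.

(iii) By (i), $r\mapsto\Psi(r^2)$ is log-convex. So $\Psi(Y)^2\le\Psi(\kappa^2)\,\Psi((2\sqrt Y-\kappa)^2)$, and (ii) applies to the last factor.

(iv) Let $X=\Lambda Y$ and $f(t)=e^{-tX/2}\Psi(tY)$. Kummer's equation gives $(tf')'=X(tX/4+\alpha-\frac12)f$. If $f(1)=0$, multiplying by $\bar f/X$ and integrating yields
\[
\int_1^\infty\Big(\frac tX|f'|^2+\Big(\frac{tX}4+\alpha-\frac12\Big)|f|^2\Big)dt=0 .
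\]
This is impossible, since the real part is positive. Hence $-\Lambda^{-1}\log\Psi$ is holomorphic in $\Re Y>0$. For large $\lambda$ it has positive real part on any fixed half-plane $\Re Y\ge Y_0>0$, because $|\Psi(Y)|\le\Psi(\Re Y)<1$. By \eqref{psilow}, its value at $Y=1$ is small when $\nu$ is small. The Borel--Carath\'eodory inequality, applied along a chain of discs, finishes the proof. \qed

\section{Proof of Lemma \ref{symbol}}\label{appB}

Put $t=\log r$ and $\Omega=m-\Lambda r^2$. In the sector of angular momentum $m$, the logarithmic derivative $y=f_t/f$ of a solution of $(H_0-W-E)f=0$ satisfies
\begin{equation}\label{ric}
y_t+y^2=\Omega^2-r^2(E+W).
\end{equation}
Let $y_W$ and $y_0$ correspond to the regular solutions with and without $W$. Let $y_\infty$ correspond to the positive decaying solution $u$ without $W$, normalized by $u=1$ at $t=0$.

For $m\ne0$ we have $T\Phi_m=Wf$, where $f=\Phi_m+GWf$ is a regular solution with $W$ (we omit the factor $e^{im\theta}$). Variation of constants gives $f=\Phi_m+\tau_mu/(y_0(0)-y_\infty(0))$ for $r\ge1$. Matching logarithmic derivatives at $t=0$ gives
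\begin{equation}\label{tau}
\tau_m=\delta+\frac{\delta^2}{y_W(0)-y_\infty(0)},\qquad\delta=y_0(0)-y_W(0).
\end{equation}

\emph{Complex $m$.} Let $\Re m\ge\Lambda\mu_0$ and $r\le\frac87$, so that $\Re\Omega\ge\Lambda/40$. The regular solutions, which behave like $r^m$ at the origin, are holomorphic in $m$. The function $\eta=y-\Omega$ satisfies
\[
\eta_t=-2\Omega\eta-\eta^2+q,\qquad|q|\le7\nu\Lambda^2 .
\]
Since $\nu\le10^{-5}$, $|\eta|$ is strictly decreasing whenever $|\eta|=\Lambda/100$. As $\eta\to0$ for $t\to-\infty$, both $y_0$ and $y_W$ stay within $\Lambda/100$ of $\Omega$.

Let $\tilde y$ solve \eqref{ric} without $W$, with $\tilde y=-\Omega$ at $t=\sigma_0$. The same argument, run backward, shows that $|\tilde y+\Omega|\le\Lambda/100$ on $[0,\sigma_0]$. Define $\Lambda^{1-j}b(m/\Lambda)$ by the right side of \eqref{tau}, with $\tilde y$ in place of $y_\infty$. The denominator has real part at least $c\Lambda$, so $b$ is holomorphic.

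\emph{Size and limit of $b$.} Subtracting the two Riccati equations gives
\[
\delta=\int_{-\infty}^0r^2W\exp\Big(-\int_t^0(y_0+y_W)\Big)dt .
\]
Since $W\le C\Lambda^2|t|^j$, we get $|\delta|\le C\Lambda^{1-j}$. Thus $b$ is uniformly bounded, and $b=\Lambda^{j-1}\delta+O(\Lambda^{-j})$.

Now let $\mu=m/\Lambda$ range over a compact set, and put $y_*=\Lambda\sqrt{(\mu-1)^2+4\nu}$. For $y=y_0$ or $y_W$, and $t\in[-1,0]$,
\[
(y-y_*)_t=-(y+y_*)(y-y_*)+\Lambda^2\big(O(|t|)+o(1)\big),\qquad\Re(y+y_*)\ge c\Lambda .
\]
Hence $y=y_*+o(\Lambda)$ for $t=O(1/\Lambda)$. Rescaling $t$ by $\Lambda$ and using $W\sim4\Lambda^2w_0|t|^j$, dominated convergence gives $b\to b_\infty$.

\emph{Integer $m\ge\Lambda\mu_0$.} Let $\tilde u=\exp\int_0^t\tilde y$. Since $\frac{64}{49}+\frac1{100}<\mu_0$, we have $\tilde u(\sigma_0)\le e^{-\sigma_0(m-\Lambda\mu_0)}$. The function $u$ is positive, decreasing and convex in $t$. So $u(\sigma_0)\le1$, $|u_t(\sigma_0)|\le1/\sigma_0$ and $y_\infty(0)<0$. The Wronskian of $u$ and $\tilde u$ is constant, whence
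\[
|y_\infty(0)-\tilde y(0)|=|u_t\tilde u-u\tilde u_t|(\sigma_0)\le Cm\,e^{-\sigma_0(m-\Lambda\mu_0)} .
\]
Both $y_W(0)-y_\infty(0)$ and $y_W(0)-\tilde y(0)$ are at least $c\Lambda$. The stated estimate now follows from \eqref{tau}. \qed

\begin{thebibliography}{99}
\bibitem{BFG} K. Buck, C. L. Fefferman, J. G\'omez-Serrano, A. Hayat, J. Shapiro, M. I. Weinstein: Double-wells in a strong magnetic field: absence of tunneling for infinitely many values of the coupling constant. arXiv:2609.21078.
\bibitem{Da} J. N. Darroch: On the distribution of the number of successes in independent trials. Ann. Math. Statist. \textbf{35}, 1317--1321 (1964).
\bibitem{FKSW} C. L. Fefferman, S.-Y. Kwon, J. Shapiro, M. I. Weinstein: Average lower bound on magnetic double-well tunneling with asymptotically large well separation. arXiv:2610.26637.
\bibitem{FSW22} C. L. Fefferman, J. Shapiro, M. I. Weinstein: Lower bound on quantum tunneling for strong magnetic fields. SIAM J. Math. Anal. \textbf{54}, 1105--1130 (2022). arXiv:2006.08025.
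\bibitem{FSW25a} C. L. Fefferman, J. Shapiro, M. I. Weinstein: Magnetic double-wells: absence of tunneling. arXiv:2509.02857.
\bibitem{FSW25b} C. L. Fefferman, J. Shapiro, M. I. Weinstein: Magnetic double-wells: lower bounds on tunneling. arXiv:2511.13470.
\bibitem{HL} O. J. Heilmann, E. H. Lieb: Theory of monomer-dimer systems. Comm. Math. Phys. \textbf{25}, 190--232 (1972).
\bibitem{HK} B. Helffer, A. Kachmar: Quantum tunneling in deep potential wells and strong magnetic field revisited. Pure Appl. Anal. (2024). arXiv:2208.13030.
\bibitem{HKS} B. Helffer, A. Kachmar, M. P. Sundqvist: Flux and symmetry effects on quantum tunneling. arXiv:2307.06712.
\bibitem{HS84} B. Helffer, J. Sj\"ostrand: Multiple wells in the semi-classical limit I. Comm. Partial Differential Equations \textbf{9}, 337--408 (1984).
\bibitem{HS87} B. Helffer, J. Sj\"ostrand: Effet tunnel pour l'\'equation de Schr\"odinger avec champ magn\'etique. Ann. Scuola Norm. Sup. Pisa \textbf{14}, 625--657 (1987).
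\bibitem{Ma} E. Malo: Note sur les \'equations alg\'ebriques dont toutes les racines sont r\'eelles. J. Math. Sp\'eciales (4) \textbf{4}, 7--10 (1895).
\bibitem{MSS} A. W. Marcus, D. A. Spielman, N. Srivastava: Interlacing families II: mixed characteristic polynomials and the Kadison--Singer problem. Ann. of Math. \textbf{182}, 327--350 (2015).
\bibitem{Mor} L. Morin: Tunneling effect between radial electric wells in a homogeneous magnetic field. Lett. Math. Phys. (2024). arXiv:2309.15713.
\bibitem{Si84} B. Simon: Semiclassical analysis of low lying eigenvalues, II. Tunneling. Ann. of Math. \textbf{120}, 89--118 (1984).
\end{thebibliography}
\end{document}
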